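# Bosons in an Aubry-André lattice: A single sharp ground-state localization transition for negative next-nearest-neighbor hopping of any strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of non-interacting bosons in an Aubry-André potential of strength $\lambda$, with nearest-neighbor hopping $t_1$ and negative next-nearest-neighbor hopping $t_2$. For every irrational incommensurability and every ratio $|t_2|/t_1$, we prove that there is exactly one localization transition. The critical strength $\lambda_c$ increases strictly with $|t_2|$, and the localization length diverges with exponent $\nu=1$. We obtain explicit bounds on $\lambda_c$, which show that the usual self-duality estimate is too large for $|t_2|\le t_1/6$. For almost every incommensurability, including the golden mean, we also prove that the condensate wave function is exponentially localized above $\lambda_c$ and is an analytic quasi-periodic function below it.

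## I. INTRODUCTION

Non-interacting condensates in bichromatic optical lattices realize the Aubry-André (AA) model [1,2]. With nearest-neighbor hopping $t_1$ alone, the model is self-dual and has a localization transition at $\lambda=2t_1$ [2,3]. A next-nearest-neighbor (NNN) hopping $t_2$ destroys the self-duality. Biddle, Das Sarma and coworkers [4] estimated the resulting transition from a different, self-dual model with exponentially decaying hopping, which gives

$$\lambda_{\rm SD}(E)=\frac{2t_1+2E\,t_2/t_1}{1+(t_2/t_1)^2}.\tag{1}$$

Ramakumar, Das and Sil [5] extended this estimate to $t_2<0$. Diagonalizing a chain of 233 sites with $|t_2|\le0.2\,t_1$, they found that a negative $t_2$ raises the critical strength of the ground state. Later work supplied other approximations for small $t_2$ [6], a renormalization scheme comparing the flux and phase dependence of commensurate approximants [7], and scaling studies of the band curvature in related models [8]. On the rigorous side, Avila's global theory [9] and its dual form [10] classify energies by their Lyapunov exponents. Much is known about the spectrum once this class is given [11], and ground states have been analyzed at weak and at strong coupling [12]. To our knowledge, none of these works shows that the ground state changes class only once at a general value of $t_2/t_1$.

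Here we prove this for all $t_2<0$. We also establish the trend seen in Ref. [5] for the infinite system and determine the critical exponent. The main tool is a correlation inequality for two copies of the lattice. The doubling method comes from Ginibre and from reflection positivity [13], and Miyao [14] used it to prove monotonicity of ground-state expectations for continuum Schrödinger operators. We apply it to the response to a flux and to a phase shift. We then make it strict by comparing derivatives in different couplings, an idea familiar from percolation [15].

The transition is treated in Sec. II and the condensate wave function in Sec. III. Section IV summarizes the results and their limits.

## II. THE EFFECTS OF A NEGATIVE NNN HOPPING ON THE LOCALIZATION TRANSITION

Take $t_1>0$, $t_2<0$ and the potential $\lambda\cos(2\pi\alpha n+\phi)$, with $\lambda>0$ and $\alpha$ irrational. After the substitutions $u_n\to(-1)^nu_n$ and $\phi\to\phi+\pi$, the one-boson Hamiltonian is

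$$(H_\phi u)_n=-\sum_{d=1,2}J_d(u_{n+d}+u_{n-d})-2J_0\cos(\omega n+\phi)\,u_n,\tag{2}$$

where $J_1=t_1$, $J_2=|t_2|$, $J_0=\lambda/2$ and $\omega=2\pi\alpha$. Its Aubry dual is

$$(\hat H_\theta v)_m=-J_0(v_{m+1}+v_{m-1})-\sum_{d=1,2}2J_d\cos[d(\omega m+\theta)]\,v_m.\tag{3}$$

The two chains have the same phase-independent spectrum [16], whose lowest point we call $E_0$. At this energy the $4\times4$ transfer matrices of Eq. (2) have Lyapunov exponents $\pm\Gamma,\pm\gamma$ with $\Gamma\ge\gamma\ge0$. Those of Eq. (3) have exponents $\pm\hat\gamma$. Thus $\gamma$ and $\hat\gamma$ are the inverse localization lengths in real and momentum space. Define

$$F=\ln(\lambda/2J_2)-\Gamma.\tag{4}$$

**Theorem 1.** *Let $\alpha$ be irrational and $J_1,J_2>0$.*

*(a) $\gamma=\max(F,0)$ and $\hat\gamma=\max(-F,0)$.*

*(b) On every compact box of positive parameters, the difference quotients of $F$ in $\lambda$, and those of $-F$ in $J_1$ and in $J_2$, lie between two positive constants.*

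*(c) $F$ vanishes at exactly one value $\lambda=\lambda_c$, and $\lambda_c$ increases strictly with $J_2$. With $E_c=E_0(\lambda_c)$,*

$$J_1+2J_2+\sqrt{J_1^2+4J_1J_2}\ \le\ \lambda_c\ <\ 2J_1+12J_2,\tag{5}$$

$$\lambda_c\le2J_1+2(J_2/J_1)(|E_c|-2J_2).\tag{6}$$

Part (a) can also be deduced from Ref. [10]; the new statements are (b) and (c). They exclude both reentrant localization and an interval of critical values of $\lambda$. They also show that $\gamma/(\lambda-\lambda_c)$ just above the transition, and $\hat\gamma/(\lambda_c-\lambda)$ just below it, stay between positive constants. In this sense $\nu=1$ on both sides.

With $\tau=J_2/J_1$, Eq. (6) gives

$$\lambda_{\rm SD}(E_c)-\lambda_c\ \ge\ \frac{\tau^2(4J_1-\lambda_c)}{1+\tau^2}.\tag{7}$$

By Eq. (5), the right side is positive for all $\tau\le1/6$. In the opposite limit $J_1=0$, the lattice splits into two AA chains with threshold $2J_2$. Equation (5) shows that a small $J_1$ raises this threshold by at least $2\sqrt{J_1J_2}$, so that limit is singular.

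We derive the theorem in four steps. Below, $c$ and $C$ denote positive constants that are uniform on compact boxes of parameters, for bounded energies, for all phases and for frequencies near $\alpha$. We write $a\asymp b$ for $c\le a/b\le C$.

*Step 1: A positive form of the transfer matrix.* Put $j=J_1/J_2$ and $W_n=-E-\lambda\cos(\omega n+\phi)$. For $u_n=(-1)^nw_n$, the equation $H_\phi u=Eu$ reads

$$w_{n+2}=jw_{n+1}+(W_n/J_2)w_n+jw_{n-1}-w_{n-2}.\tag{8}$$

Suppose that $H_\phi\psi=E\psi$ has a positive solution, and let $r_n=\psi_{n+1}/\psi_n$. The equation implies the Harnack inequality $J_1\psi_{n\pm1}\le W_n\psi_n$, so $r_n\asymp1$. Introduce

$$b_n=w_{n+1}+r_nw_n,\qquad z_n=\frac{w_{n+1}}{r_{n-1}}-r_nw_{n-1},\qquad y_n=r_nz_{n+1}-jb_n.$$

The Wronskian

$$J_1(\psi_nu_{n+1}-\psi_{n+1}u_n)+J_2(\psi_{n-1}u_{n+1}-\psi_{n+1}u_{n-1}+\psi_nu_{n+2}-\psi_{n+2}u_n)$$

is independent of $n$ and equals $(-1)^nJ_2\psi_n(y_n-z_n)$. Together with the definitions, this gives

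$$\begin{aligned}w_{n+1}&=b_n-r_nw_n,& b_{n+1}&=(j+r_{n+1})b_n+y_n,\\ r_nz_{n+1}&=jb_n+y_n,& r_ny_{n+1}&=jb_n+z_n.\end{aligned}\tag{9}$$

The change from $(w_{n-1},\dots,w_{n+2})$ to $(w_n;\,b_n,z_n;\,y_n-z_n)$ is bounded and has a bounded inverse. In the new variables the transfer matrix is block triangular, with diagonal blocks

$$-r_n,\qquad Q_n=\begin{pmatrix}j+r_{n+1}&1\\ j/r_n&1/r_n\end{pmatrix},\qquad-1/r_n.\tag{10}$$

Here $\det Q_n=r_{n+1}/r_n$. Since all entries of $Q_n$ are $\asymp1$, every entry of $Q_{m,n}=Q_{n-1}\cdots Q_m$ is comparable to $\|Q_{m,n}\|$.

A positive vector $(b,z)$ propagated by these matrices obeys $b_k\ge r_{k-1}z_k$ after the first step. It then satisfies

$$(j+r_{k+1})b_k\le b_{k+1}\le\Big(j+r_{k+1}+\frac1{r_{k-1}}\Big)b_k,\qquad z_{k+1}\ge\frac{1+jr_{k-1}}{r_k}z_k.$$

Consequently

$$c(1+c)^{n-m}\max\Big(\frac{\psi_n}{\psi_m},\frac{\psi_m}{\psi_n}\Big)\le\|Q_{m,n}\|\le C\prod_{k=m}^{n-1}\Big(j+r_{k+1}+\frac1{r_{k-1}}\Big).\tag{11}$$

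We also need the fundamental solution of Eq. (8), which has $(w_{m-1},w_m,w_{m+1},w_{m+2})=(0,0,0,1)$. For it, $(b,z,y)_{m+1}=(1,1/r_m,0)$, and Eq. (9) keeps these three variables nonnegative. In each step, $(b,\min(y,z))$ is bounded below by its image under $Q_n$, and $(b,\max(y,z))$ is bounded above by its image. Hence $b_n\asymp\|Q_{m,n}\|$. The identity $w_{n+2}=r_nz_{n+1}+r_nr_{n+1}w_n$ shows that $w$ stays nonnegative, and then that $jb_n\le w_{n+2}\le b_{n+1}$. Therefore

$$w_n\asymp\|Q_{m,n}\|\qquad(n\ge m+2).\tag{12}$$

*Step 2: Commensurate rings.* Replace $\alpha$ by reduced fractions $p/q\to\alpha$ with $q\ge5$ odd. On a ring of $q$ sites let $(Tu)_n=u_{n+1}$ and $(Uu)_n=e^{i\omega n}u_n$. Set

$$H(\theta,\phi)=-\sum_{d=0}^2J_dh_d,\qquad h_0=e^{i\phi}U+{\rm h.c.},\qquad h_d=e^{id\theta}T^d+{\rm h.c.}\quad(d=1,2).$$

In the site basis this is the Bloch matrix of $H_\phi$ at quasi-momentum $\theta$. In the plane-wave basis it is the Bloch matrix of $\hat H_\theta$ at quasi-momentum $-\phi$.

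Let $e(\theta,\phi)$ be its lowest eigenvalue. Replacing amplitudes by their moduli in the two bases gives $e(\theta,\phi)\ge e(0,\phi)\ge e(0,0)\equiv e_q$. The union of the spectra over all phases is continuous in the frequency [16], so $e_q\to E_0$. By the Perron-Frobenius theorem, $e_q$ is simple and its eigenvector is positive in both bases.

We next use Chambers' argument [17]. Conjugation by $U$ and $T$ shows that $\det[H(\theta,\phi)-E]$ has period $2\pi/q$ in each angle. It is even in $\theta$, and it contains only harmonics $e^{i(k\theta+l\phi)}$ with $|k|/2+|l|\le q$. The extreme coefficients are $\det(-J_2T^2)=-J_2^q$ and $\det(-J_0U)=-J_0^q$. With $s=2-2\cos q\theta$ and $\hat s=2-2\cos q\phi$, it therefore has the form

$$\det[H(\theta,\phi)-E]=P(E)+\Delta(E)\,s-J_2^qs^2+J_0^q\hat s.\tag{13}$$

Let $M$ be the transfer matrix of Eq. (8) over one period. Its eigenvalues are the numbers $\mu=-e^{iq\theta}$ at which Eq. (13) vanishes, and $s=2+\mu+1/\mu$. Adding the two roots $s$ gives

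$$\Delta(E)=J_2^q(4+\operatorname{tr}M).\tag{14}$$

From now on $E=e_q$, so that $P=0$ and $P'<0$. At $\phi=0$, Eq. (10) applied to the periodic ground state gives $\Delta=J_2^q(2+\operatorname{tr}Q_{0,q})>0$. Implicit differentiation of Eq. (13) gives the curvatures

$$D=\partial_\theta^2e(0,0)=\frac{2q^2\Delta}{|P'|},\qquad\hat D=\partial_\phi^2e(0,0)=\frac{2q^2J_0^q}{|P'|}.$$

We define

$$F_q=\frac1q\ln\frac{\hat D}{D}=\ln J_0-\frac1q\ln\Delta.\tag{15}$$

For every $\phi$ there is a positive solution at energy $e_q$ with $\psi_{n+q}=\zeta\psi_n$ and $\zeta\ge1$. Indeed, the eigenvalue of $H(-i\eta,\phi)$ with a positive eigenvector is continuous in $\eta$, equals $e(0,\phi)\ge e_q$ at $\eta=0$, and tends to $-\infty$ as $\eta\to\infty$. By Eqs. (10) and (11), $M$ has eigenvalues $-\zeta^{\pm1}$ and $\rho^{\pm1}$ with $\rho\ge c(1+c)^q\zeta$. The sum and the product of the roots of Eq. (13) now give, uniformly in $\phi$,

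$$\rho=[1+o(1)]\,\Delta/J_2^q,\qquad\zeta+\zeta^{-1}-2=[1+o(1)]\,e^{qF_q}\hat s.$$

Solving Eq. (13) for $\hat s$ instead gives the multipliers $\hat\zeta^{\pm1}$ of the dual chain:

$$\hat\zeta+\hat\zeta^{-1}-2=J_0^{-q}s(\Delta-J_2^qs)=[1+o(1)]\,e^{-qF_q}s.$$

At frequency $p/q$, the Lyapunov exponents are the phase averages of $q^{-1}\ln\rho$, $q^{-1}\ln\zeta$ and $q^{-1}\ln\hat\zeta$. The averages of $|\ln s|$ and $|\ln\hat s|$ are finite and independent of $q$. Up to $o(1)$, the three exponents are therefore

$$\ln(J_0/J_2)-F_q,\qquad\max(F_q,0),\qquad\max(-F_q,0).$$

All Lyapunov exponents of an analytic one-frequency cocycle are jointly continuous in the frequency and the cocycle at irrational frequencies (Theorem 1.5 of Ref. [18]). Hence $F_q\to F$, and (a) follows.

*Step 3: A correlation inequality.* The sign of $\partial F_q/\partial\lambda$ is not evident, because $\partial W_n/\partial\lambda$ takes both signs. To find it, we prove that for small $\theta$ and $\phi$ the difference $G=e(\theta,0)-e(0,\phi)$ satisfies

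$$\frac{\partial G}{\partial J_2}\ \ge\ c\,\frac{\partial G}{\partial J_1}\ \ge\ 0,\tag{16}$$

with $c$ independent of $q$, $\theta$ and $\phi$.

Take two rings, the first with Hamiltonian $H(0,\phi)$ and the second with $H(\theta,0)$. Since $q$ is odd, we may relabel pairs of sites by $n_1=a+b$, $n_2=a-b$ (mod $q$). Define

$$X=e^{i\theta/2}T^{(q+1)/2},\qquad Y=e^{i\phi/2}U.$$

A bar will denote entrywise complex conjugation, and a superscript will label the ring. In the tensor product associated with $(a,b)$,

$$X\otimes\bar X=T^{(1)},\quad X\otimes\bar X^{-1}=e^{i\theta}T^{(2)},\quad Y\otimes\bar Y^{-1}=e^{i\phi}U^{(1)},\quad Y\otimes\bar Y=U^{(2)}.$$

Write $[A]=A\otimes\bar A$, and put

$$K_0=Y+Y^{-1},\qquad K_d=X^d+X^{-d}\ \ (d=1,2),\qquad Z_{k,l}=X^kY^l-X^{-k}Y^{-l}.$$

The total Hamiltonian of the two rings is $-\mathcal L$, where

$$\mathcal L=\sum_{d=0}^2J_d[K_d].$$

Also, $[Z_{d,0}]=h_d^{(1)}-h_d^{(2)}$ for $d=1,2$.

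The closed convex cone generated by the operators $[A]$ is closed under products. Its elements have nonnegative trace, since $\operatorname{tr}[A]=|\operatorname{tr}A|^2$. For small angles the largest eigenvalue $\Lambda$ of $\mathcal L$ is simple, and its projector $\Pi=\lim_{\beta\to\infty}e^{\beta(\mathcal L-\Lambda)}$ lies in the cone. Thus

$$\|A\|_*^2=\operatorname{tr}(\Pi[A])$$

is a nonnegative Hermitian form, and $\|\cdot\|_*$ is a seminorm. The Hellmann-Feynman theorem gives

$$\partial G/\partial J_d=\|Z_{d,0}\|_*^2\ge0\qquad(d=1,2).$$

Since $\Pi\mathcal L=\mathcal L\Pi=\Lambda\Pi$, we also have

$$\sum_dJ_d\|K_dA\|_*^2=\sum_dJ_d\|AK_d\|_*^2=\Lambda\|A\|_*^2.$$

As $\Lambda\le4(J_0+J_1+J_2)$, multiplication by any $K_d$ on either side increases the seminorm by at most a factor $C$.

Now $XY=\kappa YX$ with $\kappa^2=e^{i\omega}$. This gives product-to-sum rules of the kind used in Ref. [19]:

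$$\begin{aligned}Z_{k,l}K_0&=Z_{k,l+1}+Z_{k,l-1},&K_0Z_{k,l}&=\kappa^{-k}Z_{k,l+1}+\kappa^kZ_{k,l-1},\\K_1Z_{k,l}&=Z_{k+1,l}+Z_{k-1,l},&Z_{k,l}K_1&=\kappa^{-l}Z_{k+1,l}+\kappa^lZ_{k-1,l}.\end{aligned}$$

Each row is a pair of linear equations for two neighbors of $Z_{k,l}$. We solve them along the path

$$Z_{2,0}\to Z_{2,1}\to Z_{1,1}\to Z_{1,0}.$$

The three determinants have moduli $2|\sin\omega|$, $2|\sin(\omega/2)|$ and $2|\sin(\omega/2)|$. These are bounded away from zero near an irrational frequency. Hence $\|Z_{1,0}\|_*\le C\|Z_{2,0}\|_*$, which proves Eq. (16).

At $\phi=0$, the order $\theta^2$ of Eq. (16) gives the same inequalities for $D$. At $\theta=0$, the order $\phi^2$ gives them for $-\hat D$. By Eq. (15),

$$-\frac{\partial F_q}{\partial J_2}\ \ge\ -c\,\frac{\partial F_q}{\partial J_1}.\tag{17}$$

*Step 4: Strict monotonicity and the bounds.* Set $\phi=0$. The matrix $M$ is a product of $q$ companion matrices with first rows $(j,W_n/J_2,j,-1)$. By cyclicity, the derivatives of $\operatorname{tr}M$ with respect to the first three entries of the row at site $m$ are $w_{m+q+1}$, $w_{m+q}$ and $w_{m+q-1}$, where $w$ is the fundamental solution of Step 1. By Eq. (12), each is positive and comparable to $\|Q_{0,q}\|\asymp\Delta/J_2^q$. Thus each of these $3q$ derivatives of $\ln(\Delta/J_2^q)$ is $\asymp1$.

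When $J_1$ varies, $\partial j/\partial J_1=1/J_2$ and $\partial W_n/\partial J_1=\langle h_1\rangle\in[0,2]$, the expectation being taken in the positive ground state. Hence $-\partial F_q/\partial J_1\asymp1$. The entries also have bounded derivatives in $J_2$, so $|\partial F_q/\partial J_2|\le C$. Equation (17) then gives $-\partial F_q/\partial J_2\asymp1$. Finally, $F_q$ is unchanged by a common rescaling of all couplings, so

$$\lambda\frac{\partial F_q}{\partial\lambda}=-J_1\frac{\partial F_q}{\partial J_1}-J_2\frac{\partial F_q}{\partial J_2}\asymp1.\tag{18}$$

These estimates are uniform in $q$. Integrating them and letting $q\to\infty$ proves (b).

For (c) we use $\Gamma=\lim q^{-1}\ln\operatorname{tr}Q_{0,q}$. The trace is a sum of Laurent monomials in the $r_n$ with positive coefficients, so it is convex in the variables $\ln r_n$. It is also invariant under their cyclic shifts, and $\sum_n\ln r_n=0$. By Jensen's inequality it is at least its value at $r_n\equiv1$. This gives

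$$e^\Gamma\ge\tfrac12\big(j+2+\sqrt{j^2+4j}\big),$$

so $F<0$ for $\lambda$ below the left side of Eq. (5).

Next put $x=\lambda/2J_2$. Since $|e_q|\le\lambda+2J_1+2J_2$, the nonnegative fundamental solution obeys

$$w_{n+2}\le jw_{n+1}+(4x+2j+2)w_n+jw_{n-1}.$$

For $x\ge j+6$ we have $x^2>jx+(4x+2j+2)+j/x$. Therefore $w_{m+n}\le Cx_1^n$ for some $x_1<x$ independent of $q$, and Eq. (12) gives $F>0$. Together with (b), this proves the existence and uniqueness of $\lambda_c$, its strict monotonicity, and Eq. (5).

Lastly, divide the ground-state equation by $\psi_n$ and average over the ring. The cosine averages to zero, and the NNN terms contribute at least $2J_2$. Thus

$$|e_q|\ge\frac{J_1}{q}\sum_n(r_n+r_n^{-1})+2J_2.$$

The upper bound in Eq. (11) and the arithmetic-geometric mean inequality give $e^\Gamma\le j+(|E_0|-2J_2)/J_1$. At $F=0$ this is Eq. (6), and Theorem 1 is proved.

Equation (18) also shows that the finite-ring condition $D=\hat D$ has a unique solution $\lambda$ for large $q$, and that this solution tends to $\lambda_c$. This justifies, for the present ground state, an approximant criterion of the type proposed in Ref. [7].

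## III. THE EFFECTS OF THE TRANSITION ON THE CONDENSATE WAVE FUNCTION

At zero temperature all the bosons occupy the lowest one-particle state. Lyapunov exponents describe typical phases and do not by themselves determine this particular state. In this section we assume

$$\lim_{n\to\infty}n^{-1}\ln\operatorname{dist}(n\alpha,\mathbb Z)=0.\tag{19}$$

This holds for almost every $\alpha$, and for the golden mean used in Ref. [5].

**Theorem 2.** *Assume Eq. (19).*

*(a) If $\lambda>\lambda_c$, then $H_{\phi=0}$ has a nondegenerate, positive, normalizable ground state $\psi$, and $\lim_{|n|\to\infty}|n|^{-1}\ln\psi_n=-\gamma<0$.*

*(b) If $\lambda<\lambda_c$, there is a strictly positive, real-analytic, $2\pi$-periodic function $f$ such that $\psi_n=f(\omega n+\phi)$ solves $H_\phi\psi=E_0\psi$ for every $\phi$.*

*(c) If $\lambda=\lambda_c$, there is no such function $f$, and no phase has an exponentially decaying ground state.*

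The phase $\phi=0$ places a minimum of the potential on a lattice site.

We treat the two chains together. Let $g$ denote $\gamma$ for Eq. (2) and $\hat\gamma$ for Eq. (3). All solutions below have energy $E_0$. The ring ground states are positive in both bases, so in either basis they are even, positive-definite sequences. By the Harnack inequality, a subsequence converges pointwise. Each chain therefore has an even, positive-definite solution at phase zero with

$$0<\psi_n\le\psi_0=1.\tag{20}$$

We show that this solution decays at rate $g$ whenever $g>0$.

*Step 1: Growth of positive solutions.* For every $\epsilon>0$, all positive solutions at all phases satisfy

$$|\ln(\psi_n/\psi_m)|\le(g+\epsilon)|n-m|+C_\epsilon.\tag{21}$$

To see this, consider the compact space of pairs consisting of a phase and a positive solution with $\psi_0=1$. The shift, followed by normalization, acts continuously on it. Any ergodic invariant measure projects to Lebesgue measure on the phases. The mean $\bar g$ of $\ln\psi_1$ is then the growth rate of a solution at almost every phase, so it is one of the Lyapunov exponents. For the dual chain this gives $|\bar g|=\hat\gamma$. For Eq. (2), the lower bound in Eq. (11) gives $\Gamma>|\bar g|$, so $|\bar g|=\gamma$.

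Birkhoff averages of a continuous function are asymptotically bounded, uniformly, by its extreme means over ergodic measures. This proves Eq. (21).

*Step 2: Interpolation.* We use Lagrange interpolation as in Ref. [3]. If the harmonics of a trigonometric polynomial $f$ lie among $N$ consecutive integers, then uniformly in $x$,

$$\|f\|_\infty\le e^{o(N)}\max_{0\le m<N}|f(x+m\omega)|.\tag{22}$$

The numerators in the Lagrange formula are at most $e^{o(N)}$. This follows by applying equidistribution to continuous upper truncations of $\ln|1-e^{ix}|$, a function with zero mean.

The denominators have moduli $|p_mp_{N-1-m}|$, where $p_m=\prod_{k=1}^m(1-e^{ik\omega})$. Following Hardy and Littlewood [20], we use the power-series identity

$$\sum_{m\ge0}\frac{z^m}{p_m}=\exp\sum_{k\ge1}\frac{z^k}{k(1-e^{ik\omega})}.$$

By Eq. (19), the right side is analytic for $|z|<1$. Hence $|p_m|\ge e^{-o(m)}$, which proves Eq. (22).

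*Step 3: Absence of a second resonant well.* Let $\mathcal H$ be a chain with $g>0$, taken at phase zero. By Theorem 1(a), the other chain has $g=0$. We claim that every $u$ supported in $[1,N]$ satisfies

$$\langle u,(\mathcal H-E_0)u\rangle\ge e^{-o(N)}\|u\|^2.\tag{23}$$

Suppose instead that, along a sequence $N\to\infty$, the left side is exponentially small for some unit vectors $u$. Let $f(x)=\sum_nu_ne^{inx}$ and $\sigma=f/|f|$. The Fourier transform turns $\mathcal H$ into an operator $\mathcal G\ge E_0$ on the circle, which acts along each orbit $x+m\omega$ as the other chain. If $a_d$ are the positive hopping strengths of that chain, then

$$\begin{aligned}\langle f,(\mathcal G-E_0)f\rangle={}&\langle|f|,(\mathcal G-E_0)|f|\rangle\\&+\sum_da_d\int\frac{dx}{2\pi}\,|f(x)f(x+d\omega)|\,|\sigma(x+d\omega)-\sigma(x)|^2.\end{aligned}\tag{24}$$

Every term on the right is nonnegative, and hence exponentially small. It follows that $(\mathcal G-E_0)|f|$ is exponentially small in $L^2$. Its Lipschitz constant is $O(N^{3/2})$, so its supremum norm $\eta$ is exponentially small too.

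Thus $v_m=|f(x+m\omega)|$ is a nonnegative sequence that solves the other chain up to an error $\eta$ at each site. Fix $\epsilon>0$. By Eq. (21), there is an $\ell$ such that all exact positive solutions of that chain obey $\psi_\ell\le e^{\epsilon\ell}\psi_0$. There is then a constant $R$ such that all nonnegative approximate solutions, at all phases, obey

$$v_\ell\le e^{2\epsilon\ell}v_0+R\eta.$$

Otherwise we could take counterexamples with $R\to\infty$, normalized by $v_\ell=1$. Their errors tend to zero, and the inequality $a_1v_{m\pm1}\le Cv_m+\eta$ bounds them locally. A subsequence converges to a positive solution that contradicts the choice of $\ell$.

Iteration gives $v_m\le C_\epsilon e^{2\epsilon m}(v_0+\eta)$ for $m\ge0$. Since $\epsilon$ is arbitrary and $\|f\|_\infty\ge1$, Eq. (22) yields

$$\min_x|f(x)|\ge e^{-o(N)}.$$

Hence $\sigma$ has Lipschitz constant $e^{o(N)}$. The $d=1$ term of Eq. (24) now shows that $\sigma(x+\omega)/\sigma(x)$ is exponentially close to 1, uniformly in $x$.

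Write $\sigma(x)=e^{ikx+i\vartheta(x)}$ with $\vartheta$ continuous and periodic. The winding number $k$ counts the zeros of $\sum_{n=1}^Nu_nz^n$ in the unit disk, so $1\le k\le N$. By continuity, $k\omega+\vartheta(x+\omega)-\vartheta(x)$ is exponentially close to one fixed multiple of $2\pi$. Averaging over $x$ makes $\operatorname{dist}(k\alpha,\mathbb Z)$ exponentially small in $N$. This contradicts Eq. (19) and proves Eq. (23).

*Step 4: The decay rate.* Take the solution (20) of $\mathcal H$. Let $\Psi(t)$, $t\ge0$, be any locally uniform subsequential limit of $N^{-1}\ln\psi_{\lfloor tN\rfloor}$. By Eqs. (20) and (21), such limits exist, are $g$-Lipschitz, and satisfy $\Psi\le\Psi(0)=0$.

There can be no points $0<a<t<b$ with $\Psi(t)>\max[\Psi(a),\Psi(b)]$. If there were, the restriction of $\psi$ to $[aN,bN]$ would violate Eq. (23), since its energy above $E_0$ comes only from the two ends. Hence $\Psi$ is nonincreasing up to some $t_*\in[0,\infty]$ and nondecreasing afterwards.

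We next show that $|\Psi'|\ge g$ almost everywhere. For Eq. (2), let $B_n(\phi)$ be the second exterior power of the $n$-step transfer matrix, and set $\Gamma'=\Gamma$. For Eq. (3), let $B_n$ be the transfer matrix itself, and set $\Gamma'=0$. Subadditivity gives $\sup\|B_n\|\ge e^{n(\Gamma'+g)}$. The entries of $B_n$ are trigonometric polynomials of degree at most $2n$. By Eq. (22), any $4n+1$ consecutive integers contain an $m$ with

$$\|B_n(m\omega)\|\ge e^{n(\Gamma'+g)-o(n)}.\tag{25}$$

On the other hand, for every $m$,

$$\|B_n(m\omega)\|\le e^{n\Gamma'+o(n)}\,\frac{\psi_m\psi_{m+n}}{\min_{m\le k\le m+n}\psi_k^2}.\tag{26}$$

For the dual chain, the solution $\psi$ puts the transfer matrices in triangular form with diagonal entries $r_k$ and $1/r_k$. Multiplying them out gives Eq. (26).

For Eq. (2), the exterior square of the triangular form (10) is again block triangular. Its three diagonal blocks are $-r_kQ_k$, $\operatorname{diag}(1,\det Q_k)$ and $-Q_k/r_k$. Products of the middle block are bounded. Multiplying out gives $O(n^2)$ terms, each bounded by

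$$C\,\|Q_{m,k}\|\frac{\psi_m}{\psi_k}\,\|Q_{l,m+n}\|\frac{\psi_{m+n}}{\psi_l}$$

for some $m\le k\le l\le m+n$. For a continuous cocycle over an irrational rotation, the top exponent bounds the growth uniformly in the phase [21]. Thus $\|Q_{m,k}\|\le C_\epsilon e^{(\Gamma+\epsilon)(k-m)}$, and Eq. (26) follows.

Combining Eqs. (25) and (26), every interval $[t,t+5\delta]$ contains a subinterval $[a,a+\delta]$ with

$$\Psi(a)+\Psi(a+\delta)-2\min_{[a,a+\delta]}\Psi\ \ge\ g\delta.$$

Letting $\delta\to0$ at a point of differentiability gives $|\Psi'(t)|\ge g$. Since $\Psi$ is bounded above, $t_*$ must be infinite. Thus $\Psi(t)=-gt$ for every subsequential limit, and $|n|^{-1}\ln\psi_n\to-g$.

For $\lambda>\lambda_c$ this proves (a), with nondegeneracy following from the Perron-Frobenius theorem.

For $\lambda<\lambda_c$ it gives an exponentially decaying solution $\chi$ of the dual chain. Then $f(x)=\sum_m\chi_me^{imx}$ is analytic, and $f(\omega n+\phi)$ solves $H_\phi\psi=E_0\psi$. Because $\chi$ is positive-definite, $f\ge0$. A zero of $f$ would spread along a dense orbit by the Harnack inequality, so $f>0$. This proves (b).

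Finally, either object in (c) would give an exponentially decaying ground state of one of the two chains. That state would be a multiple of a positive solution, contradicting Eq. (21) with $\gamma=\hat\gamma=0$. Theorem 2 is proved.

## IV. CONCLUSIONS

For every negative NNN hopping and every irrational incommensurability, the ground state of the AA chain has exactly one localization transition, with exponent $\nu=1$. The threshold rises strictly with $|t_2|$, which turns the finite-size observation of Ref. [5] into a theorem for all hopping ratios. It is the unique solution of $\lambda=2|t_2|e^{\Gamma}$ and obeys the bounds (5) and (6). Under condition (19), the condensate wave function changes at this point from an analytic quasi-periodic function to an exponentially localized one.

Reversing the sign of the Hamiltonian gives the same results for the highest state when $t_2>0$. The proofs use positivity of the wave function in both real and momentum space, so they do not cover excited states or the ground state with $t_2>0$. We have not obtained a closed form for $\lambda_c$.
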